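# Selberg zeros in thermal AdS at every loop order

Claude

*Autonomous unpublished manuscript*

## Abstract

**The 1-loop partition function of a massive field on thermal AdS is the reciprocal of a Selberg zeta function. We show that the zeros of this function govern every order of perturbation theory. We treat tensor fields of any Young symmetry on thermal $\mathrm{AdS}_{d+1}$, $d\ge2$, with arbitrary angular potentials and local polynomial interactions. Every renormalized vacuum graph is meromorphic in the conformal dimension, its non-real poles are Selberg zeros, and its real poles are rational. Near a non-real zero the whole series reduces to a Gaussian average over finitely many normal modes. For $\phi^4$ theory we compute the leading poles and show that they are present at every order. For scalars, the statement on non-real poles extends to all convex cocompact quotients.**

## 1 Introduction

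The thermodynamics of a weakly coupled field on a Euclidean background is contained in

$$\log Z=\log\int D\phi\; e^{-S_0[\phi]-S_{\rm int}[\phi]}=\log Z^{(1)}+\mathcal F. \tag{1}$$

Here $Z^{(1)}$ is a functional determinant and $\mathcal F$ is the sum of connected vacuum graphs. Throughout we subtract the vacuum contribution, which is proportional to the volume.

The quasinormal mode method [1] regards $Z^{(1)}$ as a meromorphic function of the conformal dimension $\Delta$. Its poles occur when a mode frequency equals a Matsubara frequency. For the BTZ black hole, these values of $\Delta$ were identified with zeros of a Selberg zeta function in [2]. Martin and Svesko [3] extended the identification to symmetric transverse traceless tensors on thermal $\mathrm{AdS}_{2n+1}$, in agreement with the heat kernel [4]. For one real field the relation reads

$$Z^{(1)}=\frac1{Z_Y(\Delta)},\qquad Z_Y(\Delta)=\prod_{k=0}^\infty\det\Big(1-e^{-\beta(\Delta+k)}R^{-1}\,\Big|\,\mathrm{Pol}_k\otimes V_Y\Big). \tag{2}$$

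The rotation $R\in SO(d)$ contains the angular potentials, $\mathrm{Pol}_k$ is the space of homogeneous polynomials of degree $k$ on $\mathbb R^d$, and $V_Y$ is the $O(d)$ representation of the field. Using a conjectured relabeling of the integers in the product, [3] also predicted the normal frequencies.

Related work treats other quotients, including convex cocompact manifolds [5,6], twisted hyperbolic orbisurfaces [7] and spherical space forms [8]. All of it concerns free fields. For interacting fields, two-loop thermal graphs have been expanded in particle number to extract anomalous dimensions [9,10], and the poles and divergences of loops in global AdS have been studied in [11,12]. Selberg zeros cannot be seen at fixed particle number, since they arise from summing over all windings of the thermal circle. We know of no earlier result relating them to $\mathcal F$.

In this article we extend the main result of [3] from one loop to all loops, in both even and odd dimensions. For a field of any Young symmetry $Y$ we prove two statements.

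*First, the renormalized amplitude of any connected vacuum graph with $E$ edges continues meromorphically to all $\Delta\in\mathbb C$. Its non-real poles are zeros of $Z_Y$ and have order at most $E$. Its real poles are rational.* The version for several fields is (15).

*Second, near a non-real zero $\Delta_*$ of order $r$,*

$$\mathcal F=\log\big\langle e^{W(\Delta;\,\alpha,\tilde\alpha)}\big\rangle,\qquad \langle\alpha_a\tilde\alpha_b\rangle=\frac{\delta_{ab}}{\beta(\Delta-\Delta_*)},\qquad a,b=1,\dots,r, \tag{3}$$

*as formal power series in the couplings. The average is Gaussian, and at each order $W$ is polynomial in $\alpha,\tilde\alpha$ and holomorphic at $\Delta_*$.*

The first statement is sharp. In $\lambda\phi^4$ theory at generic temperature, every non-real Selberg zero is a double pole of the two-loop term, and every simple non-real zero is a pole of order exactly $2n$ of the $\lambda^n$ term.

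Section 2 relates the free thermal propagator to the Selberg zeros and derives the relabeling of [3]. Section 3 treats arbitrary graphs. Section 4 proves (3) and works out the quartic theory, and Section 5 contains concluding remarks. Appendix A constructs the propagator, and Appendix B proves the integration result used in Section 3.

## 2 Free fields on thermal $\mathrm{AdS}_{d+1}$

### 2.1 Geometry

We use the half-space model of $\mathbb H=\mathbb H^{d+1}$, with points $p=(z,x)$, metric $(dz^2+dx^2)/z^2$ and $|p|^2=z^2+x^2$. Thermal AdS is the quotient

$$X=\mathbb H/\langle\gamma\rangle,\qquad \gamma(z,x)=e^{-\beta}(z,Rx), \tag{4}$$

where $R$ has rotation angles $\theta_i$. Euclidean global time is $\tau=-\log|p|$, and the global radius $\rho$ is given by $\varrho\equiv z/|p|=1/\cosh\rho$. Adding the points with $z=0$, other than the origin, gives a compact manifold $\bar X$ with boundary $\varrho=0$.

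All tensors are written in the orthonormal frame $(z\partial_z,z\partial_i)$. A field on $X$ is then a field on $\mathbb H$ that is fixed by $(T\phi)(p)=R^{-1}\phi(\gamma p)$.

For two points $p=(z,x)$ and $q=(z',x')$ we set

$$c=|(z,z',x-x')|,\qquad u=\frac{(z,z',x-x')}{c},\qquad \xi=\frac{2zz'}{c^2},\qquad t=\frac{|p-q|}{c}=\sqrt{1-\xi}. \tag{5}$$

Thus $1/\xi=\cosh\mathrm{dist}(p,q)$. By translation and dilation symmetry, an invariant kernel depends only on the unit vector $u$.

### 2.2 Normal modes and the Selberg integers

Let $Y$ be a Young diagram with $|Y|$ boxes and at most $d/2$ rows. A massive field of type $Y$ is a traceless tensor with this symmetry that obeys

$$\big(\nabla^2-\Delta(\Delta-d)+|Y|\big)\phi=0,\qquad \nabla\cdot\phi=0. \tag{6}$$

The fields of [3] are those with one row. Appendix A constructs the propagator $G(p,q)$ on $\mathbb H$ and establishes three properties.

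**(P1)** $G$ is invariant under isometries, is symmetric, and solves (6) for $p\ne q$.

**(P2)** For $t>0$ we have $G=\xi^\Delta f(u)$, with $f$ real analytic up to and including $z=0$ and $z'=0$. Near $t=0$, $G$ is a finite sum of terms $t^{-N}(\log t)^l f(u)$, with $N\in\mathbb Z$, $l\in\{0,1\}$ and $f$ smooth. All these functions $f$ are meromorphic in $\Delta$, with poles in a discrete set $\Sigma_Y\subset\mathbb Q$. Covariant derivatives of $G$ have the same form.

**(P3)** Let $\mathcal N_k$ be the space of solutions of (6) equal to $z^\Delta$ times a homogeneous polynomial of degree $k$ in $p$. Expand $G$ about $p=0$:

$$G(p,q)=\sum_{k\ge0}G_k(p,q),\qquad G_k(\cdot,q)\in\mathcal N_k. \tag{7}$$

For $\Delta\notin\mathbb Q$ the components of the $G_k(\cdot,q)$ span $\mathcal N_k$. The boundary value $z^{-\Delta}\phi|_{z=0}$ is an isomorphism from $\mathcal N_k$ onto $\mathrm{Pol}_k\otimes V_Y$.

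An element of $\mathcal N_k$ depends on time as $e^{-(\Delta+k)\tau}$, so it is a normal mode of frequency $\omega=\Delta+k$. For even $d$, choose as boundary values the monomials

$$\prod_i(x_{2i-1}+ix_{2i})^{k_{2i-1}}(x_{2i-1}-ix_{2i})^{k_{2i}}\;v_{\mathsf w},$$

where $v_{\mathsf w}\in V_Y$ has weight $\mathsf w$. The corresponding mode has angular momenta $\ell_i$ given by

$$k_{2i-1}-k_{2i}=\ell_i-\mathsf w_i,\qquad k_{2i-1}+k_{2i}=2\nu_i+|\ell_i-\mathsf w_i|, \tag{8}$$

with $\nu_i=\min(k_{2i-1},k_{2i})$. For odd $d$ there is one further exponent $k_d$, which adds to $\omega$.

Equation (8) is the relabeling conjectured in [3], and the resulting frequencies are the ones known from conformal characters [13]. The eigenvalue of $T$ on this mode is $e^{-\beta\omega+i\ell\cdot\theta}$. Hence $Z_Y=\prod_k\det(1-T|\mathcal N_k)$, which vanishes when $\omega$ is a Matsubara frequency.

### 2.3 The thermal propagator

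For $\mathrm{Re}\,\Delta>0$ the thermal propagator is $G_X=\sum_{m\in\mathbb Z}T^mG$, with $T$ acting on the first argument. To continue it in $\Delta$, let $p,q$ range over a compact subset of the closed half-space that avoids the origin. Choose $M$ so that $\gamma^mp$ is close to the origin for $m>M$.

Split $G_k=\sum_\vartheta G_{k,\vartheta}$ into eigenvectors of $T$, with eigenvalues $y=e^{-\beta(\Delta+k)+i\vartheta}$. The projectors act on polynomials and do not depend on $\Delta$. By (P3), the phases that occur are the eigenvalues of $R^{-1}$ on $\mathrm{Pol}_k\otimes V_Y$. For every $L$,

$$\sum_{m>M}T^mG=\sum_{k<L}\sum_\vartheta\frac{y^{M+1}}{1-y}\,G_{k,\vartheta}+\sum_{m>M}T^m\Big(G-\sum_{k<L}G_k\Big). \tag{9}$$

After division by $(zz')^\Delta$, the $m$th term of the last sum and all its derivatives are $O(e^{-m\beta(\mathrm{Re}\,\Delta+L)})$, by Taylor's theorem. That sum therefore converges for $\mathrm{Re}\,\Delta>-L$. By (P1), the images with $m<-M$ give the transpose of (9).

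Now take $P,Q\in\bar X$, and lift them to the same point if $P=Q$. Near $(P,Q)$ the only image that can be singular is $m=0$, and only when $P=Q$. We obtain the local form

$$G_X(p,q)=\delta_{PQ}\,G(p,q)+(zz')^\Delta K(\Delta;p,q). \tag{10}$$

The kernel $K$ is smooth up to the boundary and meromorphic on $\mathbb C$. Its poles lie in $\Sigma_Y$ or at zeros of $Z_Y$.

Let $\Delta_*$ be a non-real zero of order $r$. Exactly one pair $(k,\vartheta)$ has $y=1$, and its eigenspace has dimension $r$. Choose a basis $\varphi_a$ of that eigenspace and write $G_{k,\vartheta}=\sum_a\varphi_a(p)\otimes\tilde\varphi_a(q)$ at $\Delta=\Delta_*$. The $\tilde\varphi_a$ are independent by (P3). They are fixed by $T$, because $G_{k,\vartheta}$ is invariant when $T$ acts on both arguments. From (9),

$$G_X=\frac{1}{\beta(\Delta-\Delta_*)}\sum_{a=1}^r\big(\varphi_a\otimes\tilde\varphi_a+\tilde\varphi_a\otimes\varphi_a\big)+O(1). \tag{11}$$

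The $\varphi_a$ and $\tilde\varphi_a$ depend on time as $e^{\mp i\tau\,\mathrm{Im}\Delta_*}$, so the residue has rank $2r$.

Thus the non-real poles of $G_X$ are exactly the non-real Selberg zeros. A solution is determined by its boundary value (Appendix A), so the same holds for the boundary limit of $G_X$, the scattering kernel. This is the scattering interpretation of (8) asked for in [3]. For scalars it is a case of [5].

## 3 Extending to all loops

### 3.1 Renormalized vacuum graphs

Consider finitely many fields of the above kind. Their interaction is any covariant polynomial in the fields and their covariant derivatives, and it need not be renormalizable. Let $\mathcal G$ be a connected vacuum graph with $n$ vertices and $E$ edges. We give each edge $e$ its own dimension $\Delta_e$. We write $G_e$ for its propagator at separated points, including any derivatives from the vertices.

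Fix a smooth cutoff $\chi(t)$ that equals $1$ near $t=0$ and vanishes for $t\ge\frac12$. We regulate short distances by

$$G_e^{\epsilon}=\big(1-\chi(t)+\chi(t)\,t^{\epsilon_e}\big)\,G_e, \tag{12}$$

and then sum over images. This regulator is local, invariant and independent of the temperature. It changes only finitely many images in Section 2.3. Hence (10) holds with $G_e^\epsilon$ in place of $G$, the kernel $K$ is entire in $\epsilon_e$, and the polar part (11) does not depend on $\epsilon_e$.

For large $\mathrm{Re}\,\epsilon_e$ we have $G_e^\epsilon(p,p)=0$. An edge joining a vertex to itself is therefore normal ordered, and contributes only its $K$ term.

Fix the first vertex at $p$ and integrate the others over $X$, and call the result $A_X(p)$. The same integral on $\mathbb H$ is a constant $A_{\mathbb H}$. The regulated thermal amplitude is

$$\mathcal F^\epsilon_{\mathcal G}=\int_X\big(A_X(p)-A_{\mathbb H}\big)\,d\mathrm{vol}(p). \tag{13}$$

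We first check that (13) converges when all $\mathrm{Re}\,\epsilon_e$ and $b=\min_e\mathrm{Re}\,\Delta_e$ are large. Each kernel is then bounded by $Ce^{-b\,\mathrm{dist}}$. Use the image sums along a spanning tree to unfold the integrals to $\mathbb H^{n-1}$. Each remaining edge carries a winding number, and the term with no winding is $A_{\mathbb H}$.

In every other term there is a path from $p$ to some $\gamma^mp$, $m\neq0$, whose length is at most twice the total length $\mathcal L$ of the edges. From (4),

$$\cosh\mathrm{dist}(p,\gamma^mp)\ge1+\frac{2\sinh^2(\beta/2)}{\varrho(p)^2}. \tag{14}$$

It follows that $e^{-b\mathcal L}\le C\varrho^{b/2}e^{-b\mathcal L/2}$. For $b>2d$, the sums and integrals of $e^{-b\mathcal L/2}$ are bounded uniformly in $p$. Therefore $|A_X-A_{\mathbb H}|\le C\varrho^{b/2}$, and (13) converges.

We remove the regulator by Speer's analytic renormalization [14] (see [15] for a version on manifolds). We will see that $\mathcal F^\epsilon_{\mathcal G}$ is meromorphic at $\epsilon=0$, with poles on hyperplanes. Take the constant term of the Laurent series in one $\epsilon_e$ at a time, and average over the $E!$ orders. This defines the renormalized amplitude $\mathcal F_{\mathcal G}=\mathrm{ev}\,\mathcal F^\epsilon_{\mathcal G}$.

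The linear map $\mathrm{ev}$ ignores variables on which a function does not depend, and it is multiplicative on functions of disjoint sets of variables. Finite counterterms and contact terms in the propagators only produce further graphs of the same kind, multiplied by their coefficients.

### 3.2 Continuation in the conformal dimensions

We now prove that *$\mathcal F_{\mathcal G}$ is meromorphic on $\mathbb C^E$, with poles only where*

$$Z_{Y_e}(\Delta_e)=0,\qquad\text{or}\qquad \Delta_e\in\Sigma_{Y_e},\qquad\text{or}\qquad \sum_ek_e\Delta_e\in\{d,d-1,d-2,\dots\}. \tag{15}$$

*Here the $k_e\in\{0,1,2\}$ are not all zero. The poles at non-real Selberg zeros are at most simple in each $\Delta_e$.*

The first step is to remove the subtraction in (13). For large $\mathrm{Re}\,w$ define

$$I(w)=\int_X\varrho^wA_X\,d\mathrm{vol},\qquad V(w)=\int_X\varrho^w\,d\mathrm{vol}=\beta\pi^{d/2}\frac{\Gamma(\frac{w-d}2)}{\Gamma(\frac w2)}.$$

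By the bound above, $I-A_{\mathbb H}V$ is holomorphic for $\mathrm{Re}\,w>d-b/2$ and equals (13) at $w=0$. Since $V$ has a simple pole at $w=d$, the residue there determines $A_{\mathbb H}$. Thus

$$\mathcal F^\epsilon_{\mathcal G}=\mathrm{CT}_{w=0}\left[I(w)-V(w)\,\frac{\mathrm{Res}_{w=d}\,I}{\mathrm{Res}_{w=d}\,V}\right], \tag{16}$$

where CT denotes the constant term. It suffices to continue $I$ in all the variables $(w,\epsilon,\Delta)$.

Next we localize. Take a finite partition of unity on the compact space $\bar X^n$, fine enough that (10) holds for every edge on each piece. Expand the product over edges. In a given term, call an edge *singular* if it carries $G_e^\epsilon$, and *smooth* if it carries $(zz')^{\Delta_e}K$.

By (P2) and (12), a singular edge is a finite sum of terms $\xi^{\Delta_e}t^{\eta_e}f(u)$ and their first derivatives in $\eta_e$. Here $f$ is smooth, and either $\eta_e=0$ or $\eta_e\in\epsilon_e+\mathbb Z$. So $I$ is a finite sum of integrals of the following form, and of their $\eta$-derivatives:

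$$\int_{z_i>0}\Psi\;\prod_{i=1}^nz_i^{\mu_i-d-1}\prod_{e=(ij)\ \rm singular}c_e^{-2\Delta_e-\eta_e}\,|p_i-p_j|^{\eta_e}\;\prod_{i=1}^n d^{d+1}p_i. \tag{17}$$

The exponent $\mu_i$ is the sum of $\Delta_e$ over all edge ends at $i$, plus $w$ if $i=1$. The function $\Psi$ is smooth and compactly supported in the $p_i$ and the unit vectors $u_e$. It is entire in $w$ and $\epsilon$, and its poles in $\Delta$ are of the first two kinds in (15).

Every remaining factor in (17) is a power of the norm of a linear map on $\mathbb R^{(d+1)n}$. The maps are

$$z_i,\qquad (z_i,z_j,x_i-x_j),\qquad p_i-p_j.$$

Appendix B continues such integrals meromorphically. The poles come from sets $A$ of maps that vanish together at some configuration and do not split into independent subsets. Each such set gives poles only at $\ell_A\in\{0,-1,-2,\dots\}$, where $\ell_A$ is the rank of $A$ plus the sum of its exponents.

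To list these sets, fix a configuration and join two vertices whenever they coincide and share a singular edge. Each vanishing map involves only one connected component $S$, and different components involve independent variables. So $A$ consists of the vanishing maps of a single component, and there are two cases.

If $S$ sits at a point with $z\ne0$, then $A$ consists of the maps $p_i-p_j$ of the singular edges inside $S$. Its rank is $(d+1)(|S|-1)$, so

$$\ell_A=(d+1)(|S|-1)+\sum_{e\subset S,\ \rm singular}\eta_e. \tag{18}$$

These are the ultraviolet poles, and *their positions do not involve $\Delta$ or $w$*. If all the $\eta_e$ are zero, then $\ell_A>0$ and there is no pole.

If $S$ sits at a point with $z=0$, then $A$ contains $z_i$ for each $i\in S$ and both maps of each singular edge inside $S$. Its rank is $|S|+d(|S|-1)$. The $\eta_e$ cancel between the two maps of each edge, and we find

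$$\ell_A=\sum_{i\in S}\mu_i-2\!\!\sum_{e\subset S,\ \rm singular}\!\!\Delta_e-d=w\,\delta_{1\in S}+\sum_ek_e\Delta_e-d. \tag{19}$$

Here $k_e=1$ for an edge leaving $S$, $k_e=2$ for a smooth edge inside $S$, and $k_e=0$ otherwise. These are the infrared poles, and *their positions do not involve $\epsilon$*. Since $\mathcal G$ is connected, all the $k_e$ vanish only if $S$ contains every vertex. In that case $\ell_A=w-d$, which is the volume divergence.

Both (18) and (19) have positive real part when $\mathrm{Re}\,w$, $\mathrm{Re}\,\epsilon_e$ and $\mathrm{Re}\,\Delta_e$ are large. In that region the continuation of Appendix B is the convergent integral (17). Hence $I$ is meromorphic in all its variables.

It remains to apply (16) and $\mathrm{ev}$. Taking a Laurent coefficient at $w=0$ or $w=d$ turns the poles (19) into poles of the third kind in (15). Near $\epsilon=0$ the only denominators involving $\epsilon$ are sums of some of the $\epsilon_e$. So $\mathrm{ev}$ takes a fixed finite combination of Taylor coefficients of the numerator, and it creates no new poles in $\Delta$. Finally, each edge contributes at most one factor $K$, whose non-real poles are simple. This proves (15).

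For a single field we set every $\Delta_e=\Delta$, which is allowed because no hyperplane in (15) contains this line. The real zeros of $Z_Y$ are integers, and the last two families in (15) are rational. This proves the first statement of the Introduction.

The third family in (15) has a simple interpretation. It is the condition for a boundary operator made of $\sum_e k_e$ fields and some derivatives to be marginal.

### 3.3 Other hyperbolic quotients

Let $X=\Gamma\backslash\mathbb H$ be a convex cocompact manifold of infinite volume, with boundary defining function $\varrho$, and consider a scalar field. We use two known results.

1. The Green function $G_X$ continues meromorphically in $\Delta$. In half-space charts it has the local form (10), with $K$ meromorphic and smooth up to the boundary [16].
2. Its non-real poles are zeros of the Selberg zeta function $Z_\Gamma$ [5,6].

The convergence argument of Section 3.1 carries over. Every element of $\Gamma\setminus\{1\}$ has its axis in the convex hull of the limit set, and its translation length is bounded below. The distance from $p$ to that hull is $\log(1/\varrho)+O(1)$, so (14) holds with a different constant. The image sums are uniformly bounded because the injectivity radius is bounded below.

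The function $V(w)$ is again meromorphic with a simple pole at $w=d$. The rest of Section 3.2 uses only (10), although the poles of $K$ need no longer be simple. Therefore *every renormalized scalar vacuum graph on $X$ is meromorphic in $\Delta$, and its non-real poles are zeros of $Z_\Gamma$.*

## 4 Interactions near a Selberg zero

### 4.1 Reduction to finitely many modes

We return to a single field on thermal AdS. Let $\Delta_*$ be a non-real zero of order $r$, and put $\delta=\Delta-\Delta_*$. Define

$$\psi=\varrho^{\delta}\sum_{a=1}^r(\alpha_a\varphi_a+\tilde\alpha_a\tilde\varphi_a).$$

Take $\alpha,\tilde\alpha$ to be formal Gaussian variables, with the covariance in (3) and $\langle\alpha\alpha\rangle=\langle\tilde\alpha\tilde\alpha\rangle=0$. The factor $\varrho^\delta$ makes $\psi$ equal to $z^\Delta$ times a smooth function for every $\Delta$. We split

$$G_X(p,q)=G_{\rm reg}(p,q)+\langle\psi(p)\otimes\psi(q)\rangle. \tag{20}$$

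By (11), $G_{\rm reg}$ has the form (10) with $K$ holomorphic at $\Delta_*$. The regulator (12) affects only $G_{\rm reg}$.

Insert (20) on every edge, at large $\mathrm{Re}\,\Delta$ and $\mathrm{Re}\,\epsilon$. Cutting the edges that carry $\langle\psi\otimes\psi\rangle$ breaks a graph into connected pieces, with edges $G_{\rm reg}$ and external legs $\psi$. Let $W$ be the sum of all such pieces, with their usual symmetry factors. The subtraction in (13) is assigned to the pieces without legs.

By Wick's theorem, $\log\langle e^W\rangle$ is the sum over all connected ways of rejoining the legs, and this sum is $\mathcal F$. Different pieces depend on disjoint sets of the $\epsilon_e$, so the identity survives $\mathrm{ev}$.

Each piece can be continued as in Section 3.2, since a leg only adds $\Delta$ to some $\mu_i$ in (17). A piece with a leg has no volume divergence. Now $K$ is holomorphic at $\Delta_*$, and no positive multiple of $\Delta_*$ is an integer. Hence every coefficient of $W$ is holomorphic at $\Delta_*$, which proves (3).

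A graph with $E$ edges can have a pole of order $E$ only through the term in which every edge is cut. The coefficient of $\delta^{-E}$ is therefore obtained by the replacement $W\to-S_{\rm int}[\psi]$, with the action integral continued to $\Delta_*$. In other words, the leading poles at all orders are those of the interaction restricted to the resonant normal modes.

### 4.2 The quartic scalar theory

Take $S_{\rm int}=\frac{\lambda}{4!}\int_X\phi^4$. For the pair $(k,\vartheta)$ belonging to $\Delta_*$, define

$$g(\Delta)=\frac1\beta\int_XG_{k,\vartheta}(p,p)^2\,d\mathrm{vol}(p). \tag{21}$$

The integrand is independent of $\tau$ and $\beta$, and equals $\varrho^{4\Delta}$ times a smooth function. So $g$ does not depend on $\beta$, is meromorphic, and has no non-real poles.

For large real $\Delta$, the mode expansion of the propagator gives $G_{k,\vartheta}(p,p)=\sum_a|f_a|^2$, where the $f_a$ are normalized spatial wave functions. Hence $g>0$ there, and the zeros of $g$ are isolated.

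The Selberg zeros are $\Delta_*=-k+i(\vartheta+2\pi m)/\beta$ with $m\in\mathbb Z$, and the non-real ones move with $\beta$. For fixed $R$, it follows that $g(\Delta_*)\neq0$ at every non-real zero unless $\beta$ lies in a countable set. We call all other temperatures *generic*.

At two loops, (11) gives

$$\mathcal F\big|_{\lambda}=-\frac\lambda8\int_X\big[(G_X-G)(p,p)\big]^2\,d\mathrm{vol}=-\frac{\lambda\,g(\Delta_*)}{2\beta\,\delta^2}+O(\delta^{-1}). \tag{22}$$

At generic temperature, the non-real poles of the two-loop term are therefore exactly the non-real Selberg zeros, and all of them are double.

If the zero is simple, we can find the leading pole at every order. Since $\mathrm{Im}\,\Delta_*\ne0$, time translation symmetry removes every monomial of $\psi^4$ except $(\alpha\tilde\alpha)^2$. At $\Delta_*$ this leaves $S_{\rm int}[\psi]=\frac14\lambda\beta g\,(\alpha\tilde\alpha)^2$. Using $\langle(\alpha\tilde\alpha)^m\rangle=m!/(\beta\delta)^m$, the leading poles sum to

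$$\log\sum_{n\ge0}\frac{(2n)!}{n!}(-\hat\lambda)^n=-2\hat\lambda+10\hat\lambda^2-\frac{296}{3}\hat\lambda^3+\dots,\qquad \hat\lambda=\frac{\lambda\,g(\Delta_*)}{4\beta\,\delta^2}. \tag{23}$$

The coefficient of $(-\hat\lambda)^n$ is $1/n!$ times the number of connected Wick pairings of $n$ vertices, so it is positive. Whenever $g(\Delta_*)\ne0$, the $\lambda^n$ term thus has a pole of order exactly $2n$.

In $\mathrm{AdS}_3$ with $\theta/2\pi$ irrational, every zero is simple. At generic temperature, the non-real poles of *each* order of perturbation theory then coincide with the non-real Selberg zeros.

In any dimension the zeros $\Delta_*=2\pi im/\beta$, $m\ne0$, are simple. They have $k=0$ and $G_0(p,p)=C_\Delta\varrho^{2\Delta}$, so

$$g(\Delta)=C_\Delta^2\,\pi^{d/2}\,\frac{\Gamma(2\Delta-\frac d2)}{\Gamma(2\Delta)},\qquad C_\Delta=\frac{\Gamma(\Delta)}{2\pi^{d/2}\,\Gamma(\Delta-\frac d2+1)}. \tag{24}$$

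This has no non-real zeros, so these poles occur at every order, for all $d$, $\beta$ and $R$.

As a check, $\lambda g/2$ should be the first-order energy shift of two particles in the lowest mode. For $d=2$, (24) gives $\lambda/[8\pi(2\Delta-1)]$. This agrees with the anomalous dimension found in [9], whose coupling is our $\lambda/4!$.

## 5 Discussion

We have shown that the relation between Selberg zeros and the thermal partition function survives interactions. At any finite order, interactions create no new non-real poles in $\Delta$. They raise the order of the existing poles, and the leading coefficients measure how the corresponding normal modes interact. The mechanism is the separation between (18) and (19): the positions of the ultraviolet poles depend only on the regulator, while those of the infrared poles are real.

Our results hold order by order, and we make no claim about the convergence of the series. We have also not shown that a higher-loop amplitude can be reconstructed from its poles, as the 1-loop determinant can. That would require growth estimates for $\mathrm{Re}\,\Delta\to-\infty$.

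Two other extensions remain open here. Gauge fields sit at exceptional rational dimensions and must be combined with their ghosts. For black holes of variable curvature, Section 3.2 suggests that quasinormal modes control all loop orders in the same way, once a replacement for (10) and for the vacuum subtraction is supplied.

## Appendix A Construction of the propagator

For symmetric tensors an explicit recursion is given in [17], where it is checked for low spins and conjectured in general. We give a construction valid for every $Y$. It uses tensor products with finite-dimensional representations, as in the translation principle and in weight-shifting operators [18]. We assume $\Delta\notin\mathbb Q$; the resulting identities extend by meromorphy.

### Boundary behavior of solutions

Let $B_{Y'}$ be the bundle of traceless tensors of symmetry $Y'$ on $\mathbb H$. Under $O(d)$, its fibre is a multiplicity-free sum of representations $V_{Y''}$ with $Y''\subseteq Y'$, and $V_{Y'}$ occurs. The $O(d)$ Casimir on $V_Y$ is the integer $\kappa(Y)=\sum_iY_i(Y_i+d-2i)$, which increases strictly when boxes are added.

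In our frame $\nabla_0=z\partial_z$ and $\nabla_i=z\partial_i+M_i$, where $M_i$ generates rotations in the $(0,i)$ plane. The Casimir of $\mathfrak{so}(d+1,1)$ equals $\nabla^2$ plus a constant, namely

$$\mathcal C=(z\partial_z)^2-d\,z\partial_z+\kappa+2zM_i\partial_i+z^2\partial_i\partial_i. \tag{25}$$

The first equation in (6) reads $\mathcal C\phi=\Lambda(\Delta,Y)\phi$, where $\Lambda(\Delta,Y)=\Delta(\Delta-d)+\kappa(Y)$.

Suppose $\phi\ne0$ solves this equation on $B_{Y'}$ with $Y'\subseteq Y$, and equals $z^{\Delta-N}$ times an analytic function near a boundary point, for some integer $N$. Let $z^{\Delta+j}\phi_0(x)$ be its leading term. On each nonzero $V_{Y''}$ component of $\phi_0$, (25) gives

$$j(2\Delta+j-d)=\kappa(Y)-\kappa(Y'').$$

Since $\Delta\notin\mathbb Q$, this forces $j=0$ and $Y''=Y'=Y$.

So such solutions exist only on $B_Y$. They begin at order $z^\Delta$ and are determined by their $V_Y$-valued boundary value. They are also transverse, since the divergence is a solution of the same form on bundles with smaller diagrams.

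### Completeness of the modes

Let $\mathcal P(\Delta,Y)=\bigoplus_k\mathrm{Pol}_k\otimes V_Y$, with the usual conformal action of dimension $\Delta$. The Casimir acts on it by $\Lambda(\Delta,Y)$. We claim that it is irreducible under $\mathfrak{so}(d+1,1)$ together with $O(d)$.

A nonzero submodule contains a constant, as we see by applying translations, and hence it contains all constants. If it were proper, the quotient would have a lowest degree $k\ge1$, annihilated by translations. On an $O(d)$ component of that degree, the Casimir equals $(\Delta+k)(\Delta+k-d)$ plus an integer. Equating this to $\Lambda(\Delta,Y)$ gives $2k\Delta\in\mathbb Z$, a contradiction.

Now let $G\neq0$ be an invariant kernel that solves (6) at separated points and has the above boundary behavior. Its Taylor terms at $p=0$ are solutions, by dilation symmetry. They span a nonzero submodule, because a Killing vector acting on $p$ can be moved onto $q$. The boundary value embeds this submodule in $\mathcal P(\Delta,Y)$, so it must be onto. This proves (P3) for any such kernel.

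### The kernel

The scalar propagator is

$$G^0=C_\Delta\,(\xi/2)^\Delta\;{}_2F_1\!\left(\tfrac\Delta2,\tfrac{\Delta+1}2;\Delta-\tfrac d2+1;\xi^2\right). \tag{26}$$

It satisfies (P1), and hence (P3). It satisfies (P2) by the hypergeometric connection formula at $\xi=1$, where the exponents are $0$ and $(1-d)/2$.

Let $F$ be the traceless tensor representation of $O(d+1,1)$ with diagram $Y$. The trivial bundle $\mathbb H\times F$ splits into bundles $B_{Y'}$ with $Y'\subseteq Y$, and $B_Y$ occurs once. Under dilations and $O(d)$, $F$ splits into pieces $(a,Y')$ with $a\in\mathbb Z$ and $Y'\subseteq Y$. The diagram $Y$ occurs once, with $a=0$.

Filtering $F$ by dilation weight gives the standard finite filtration of $\mathcal P(\Delta,\emptyset)\otimes F$, whose quotients are the modules $\mathcal P(\Delta+a,Y')$. Define

$$Q(\mathcal C)=\prod_{(a,Y')\ne(0,Y)}\big(\mathcal C-\Lambda(\Delta+a,Y')\big),\qquad \tilde G=Q(\mathcal C)\big[G^0(p,q)\,1_F\big], \tag{27}$$

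where the product is taken with multiplicity.

The operator $(\mathcal C-\Lambda(\Delta,Y))Q(\mathcal C)$ annihilates $\mathcal P(\Delta,\emptyset)\otimes F$. The operator $Q(\mathcal C)$ does not, since it acts on the quotient $\mathcal P(\Delta,Y)$ by a nonzero scalar. The Taylor terms of $G^0$ span a copy of $\mathcal P(\Delta,\emptyset)$. Applying both statements term by term, and using analyticity, shows that $\tilde G$ is a nonzero invariant solution of the Casimir equation.

In our frames, the entries of $1_F$ are polynomials in $1/\xi$ and its frame derivatives. A frame derivative of $u$ is a polynomial in $u$, and a frame derivative of $\xi$ is $\xi$ times such a polynomial. So $\tilde G$ is a finite sum of terms $(\xi\partial_\xi)^jG^0$, with coefficients polynomial in $\Delta$, $u$ and $1/\xi$. It therefore has the form (P2), except that $\xi^\Delta$ is replaced by some $\xi^{\Delta-N}$.

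By the boundary analysis above, $\tilde G$ takes values in $B_Y$ at $p$ and is transverse. For $q=(1,0)$, its boundary value at $x=0$ is an $O(d)$-map from the fibre at $q$ to $V_Y$. By invariance this map determines $\tilde G$. Such a map is unique up to scale and vanishes on every summand other than $B_Y$. Hence $\tilde G$ is a kernel on $B_Y$, and it is the only invariant solution with this falloff, up to normalization.

In frames parallel along the geodesic from $p$ to $q$, an invariant kernel is a combination of the orthogonal projectors onto the $O(d)$ components. These commute with the reflection that exchanges $p$ and $q$, so $\tilde G$ is symmetric. It begins at order $z^\Delta$, and by symmetry at order $z'^\Delta$. The analytic factor multiplying $\xi^{\Delta-N}$ is thus divisible by $\xi^N$, which gives (P2).

Finally, the boundary coefficient of $\tilde G$ is meromorphic in $\Delta$ and has no zeros or poles outside $\mathbb Q$. We rescale it to $C_\Delta$ and call the resulting kernel $G$, whose poles form the set $\Sigma_Y$. Any other normalization with only rational zeros and poles gives the same results. An example is $C_\Delta(\Delta+s-1)/(\Delta-1)$, used for spin $s$ in [17].

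## Appendix B Powers of linear maps

The following is a form of the resolution of subspace arrangements [19], which was applied to Feynman integrals in [20]. The two kinds of cluster in Section 3.2 are those of Kontsevich's half-plane configuration spaces [21]. We include a direct proof.

Let $L_1,\dots,L_J$ be nonzero linear maps on $\mathbb R^N$, with repetitions allowed, and put $\hat L_jy=L_jy/|L_jy|$. A *flat* is a nonempty set of the form $A=\{j:L_jy=0\}$ for some $y$. The rank of a set of maps is the codimension of their common kernel. A flat is *irreducible* if it cannot be split into two nonempty sets whose ranks add up to its own.

Put $\ell_A=\mathrm{rank}\,A+\sum_{j\in A}\sigma_j$, and consider the distribution

$$\Psi\longmapsto\int\Psi\big(y,\hat L_1y,\dots,\hat L_Jy\big)\prod_j|L_jy|^{\sigma_j}\,dy, \tag{28}$$

acting on smooth, compactly supported functions of $y$ and of $J$ unit vectors.

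*The integral converges absolutely if $\mathrm{Re}\,\ell_A>0$ for every irreducible flat $A$. It continues meromorphically to $\sigma\in\mathbb C^J$, with poles only on the hyperplanes $\ell_A\in\{0,-1,-2,\dots\}$ of irreducible flats.*

We prove this by induction on $J$, the case $J=0$ being trivial. Localize $\Psi$ near a point $y_0$. If $L_jy_0\ne0$ for some $j$, then $|L_jy|^{\sigma_j}$ and $\hat L_jy$ are smooth there and can be absorbed into $\Psi$. The maps that vanish at $y_0$ form a smaller family. Its flats are flats of the original family, as we see by perturbing $y_0$, so the induction applies.

Otherwise all the maps vanish at $y_0$. After integrating over their common kernel, we may assume that the family has rank $N$ and that $y_0=0$.

If the family is reducible, $\mathbb R^N$ is a direct sum of two subspaces, and each map depends on only one of them. Then (28) is the tensor product of two distributions with fewer maps. Their flats are flats of the full family, as we see by choosing the other component generically. The induction applies again.

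If the family is irreducible, use a partition of unity to confine $y/|y|$ to a small neighborhood of a unit vector $y_1$. Write $y=ry'$, with $r>0$ and $y'\cdot y_1=1$. The directions $\hat L_jy$ do not depend on $r$, and the power of $r$ is $r^{\ell_A-1}dr$, where $A$ is the full family. The $r$ integral converges for $\mathrm{Re}\,\ell_A>0$, and Taylor expansion continues it with poles at $\ell_A=0,-1,-2,\dots$.

At least one map is nonzero at $y_1$, and all such maps are absorbed into $\Psi$. The rest form a smaller family. They are linear in $y'-y_1$, with unchanged ranks, and their flats are flats of the full family. Applying the induction to the $y'$ integral completes the proof.

In (17), the condition $z_i>0$ is a smooth function of the direction $\hat z_i=\pm1$, so it can be included in $\Psi$. Functions that are smooth up to the boundary are first extended across it by a fixed continuous linear extension operator. Because (28) is a meromorphic family of distributions, $\Psi$ may itself depend meromorphically on the parameters, and the result may be differentiated in the exponents.
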